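\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rp}{\R_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of the spectral stability\\ of inviscid columnar vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

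\begin{abstract}
A columnar vortex is a steady flow of an ideal fluid whose particles
turn around a fixed axis at a speed determined by their distance to
it. Gallay and Smets proved that such a flow is spectrally stable under
three-dimensional perturbations when its vorticity and its local
Richardson number both decrease away from the axis. Their proof deforms
the vortex and analyzes the critical layers that an unstable mode would
develop along the way. We obtain the same result, under the same
hypotheses, from a single identity of Howard's type. The identity
contains a free exponent between $0$ and $1/2$. For any hypothetical
unstable eigenvalue, we show that the exponent can be chosen so that all
terms have the same sign. No homotopy, analytic approximation or
critical layer analysis is needed.
\end{abstract}

\section{Introduction}\label{sec1}

The classical stability criteria for vortex columns have very short
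proofs. One multiplies the eigenvalue equation by a suitable function,
integrates by parts, and finds that a positive quantity has to
vanish. This works for planar and for axisymmetric perturbations
\cite{Ra1,Ra2}, and also for general perturbations whose local
Richardson number stays above $1/4$ \cite{HG}. The last condition
excludes many cases of interest. For the Lamb-Oseen vortex it fails in
every non-axisymmetric Fourier sector. Stability in all sectors was
established, for a large class of vortices, by Gallay and Smets
\cite{GS1}, using a much longer and indirect argument. The aim of this
paper is to show that the classical method does yield their theorem,
provided the exponent in the multiplier is {\em adapted to the
eigenvalue}.

We begin with the setting, which is that of \cite{GS1}. The velocity $u$
and the pressure $p$ of the fluid obey the Euler equations
\begin{equation}\label{eq:Euler}
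  \partial_t u + (u\cdot\nabla)u + \nabla p \,=\, 0\,, \qquad
  \div u \,=\, 0\,,
\end{equation}
in $\R^3$, and $\omega = \curl u$ is the vorticity. Vector fields are
written in the frame $(e_r,e_\theta,e_z)$ of the cylindrical coordinates
$(r,\theta,z)$. A prime denotes a derivative with respect to
$r \in \Rp = (0,\infty)$.

\subsection{Columnar vortices and their perturbations}\label{subsec11}

A columnar vortex is a steady solution of \eqref{eq:Euler} with velocity
$r\Omega(r)e_\theta$ and vorticity $W(r)e_z$. The two profiles are
related by
\begin{equation}\label{eq:OmW}
  W \,=\, r\Omega' + 2\Omega\,, \qquad
  \Omega(r) \,=\, \int_0^1 W(tr)\,t\dd t\,.
\end{equation}
Linearizing the vorticity equation at this solution gives
$\partial_t\omega = L\omega$, where
\begin{equation}\label{eq:Ldef}
  L\omega \,=\, -\Omega\,\partial_\theta\omega + r\Omega'\omega_r\,e_\theta
  + W\partial_z u - W'u_r\,e_z\,.
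\end{equation}
From now on $\omega$ and $u$ denote the perturbations of the vorticity
and of the velocity, and $\partial_\theta$ acts on their cylindrical
components.

For fields proportional to $e^{im\theta+ikz}$, with $m \in \Z$ and
$k \in \R\setminus\{0\}$, we have
\begin{equation}\label{eq:divcurl}
\begin{split}
  \div u \,&=\, \frac1r (ru_r)' + \frac{im}{r}u_\theta + iku_z\,, \\
  \curl u \,&=\, \Bigl(\frac{im}{r}u_z - iku_\theta\,,~ iku_r - u_z'\,,~
  \frac1r(ru_\theta)' - \frac{im}{r}u_r\Bigr)\,.
\end{split}
\end{equation}
The enstrophy space in this Fourier sector is
\[
  X_{m,k} \,=\, \bigl\{\omega \in L^2(\Rp,r\dd r)^3 \,\big|\,
  \div\omega = 0\bigr\}\,,
\]
and we write $\|\cdot\|$ for the norm of $L^2(\Rp,r\dd r)$. Each
$\omega \in X_{m,k}$ is the curl of a unique $u \in X_{m,k}$, which we
call its velocity, see Section~\ref{subsec51}. The restriction of $L$ to
$X_{m,k}$ is $L_{m,k} = A_m + B_{m,k}$, where
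\begin{equation}\label{eq:AB}
  A_m\omega \,=\, -im\Omega\,\omega + r\Omega'\omega_r\,e_\theta\,, \qquad
  B_{m,k}\omega \,=\, ikWu - W'u_r\,e_z\,.
\end{equation}

\subsection{Statement of the results}\label{subsec12}

We make the same two hypotheses as in \cite{GS1}.

\medskip\noindent{\bf Assumption H1:} {\em The function
$W \in \cC^1([0,\infty))$ is positive, $W'(0) = 0$, $W' < 0$ on $\Rp$,
and $\int_0^\infty W(r)\,r\dd r < \infty$.}

\medskip
By \eqref{eq:OmW}, the angular velocity $\Omega$ then belongs to
$\cC^1([0,\infty)) \cap \cC^2(\Rp)$, is positive, tends to zero at
infinity, and satisfies $\Omega' < 0$ on $\Rp$. We can therefore define
the positive functions
\begin{equation}\label{eq:Jdef}
  \Phi \,=\, 2\Omega W\,, \qquad J \,=\, \frac{\Phi}{\Omega'^2}\,.
\end{equation}
The first is the Rayleigh function, and $(k^2/m^2)J$ is the local
Richardson number of the sector $(m,k)$.

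\medskip\noindent{\bf Assumption H2:} {\em One has $J' < 0$ on $\Rp$,
and $rJ'(r) \to 0$ as $r \to \infty$.}

\medskip
The main examples in \cite{GS1} are the Lamb-Oseen vortex
$W = 2e^{-r^2}$ and the Kaufmann-Scully vortex $W = 2(1+r^2)^{-2}$.
Multiplying $W$ by a positive constant multiplies $L$ by that constant
and does not change $J$, so we may and do assume that $\Omega(0) = 1$.
For all $r > 0$ we then have
\begin{equation}\label{eq:bounds}
  0 \,<\, W \,<\, 2\Omega \,<\, 2\,, \qquad r|\Omega'| \,<\, 2\Omega\,,
  \qquad |W'| \,\le\, C\Omega\,.
\end{equation}
The first two statements follow from \eqref{eq:OmW}, and the third is
checked in Section~\ref{subsec52}. In particular $\Omega'$ is bounded,
and $W$, $W'$ vanish at infinity.

The two main results of \cite{GS1}, which we prove here, read as
follows.

\begin{thm}[Gallay and Smets]\label{thm:main1}
Suppose that $W$ satisfies H1 and H2. For all $m \in \Z$ and all
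$k \neq 0$, the operator $L_{m,k}$ is bounded in $X_{m,k}$ and
\[
  \sigma(L_{m,k}) \,\subset\, i\R\,.
\]
\end{thm}

The second statement deals with all Fourier modes together. Given a
vertical period $h > 0$, let $\T_h = \R/h\Z$ and
\[
  \dot L^2_{\sigma,\per,h} \,=\, \Bigl\{\omega \in L^2(\R^2\times\T_h)^3
  \,\Big|\, \div\omega = 0\,,~ \int_0^h \omega\dd z = 0\Bigr\}\,.
\]
In this space $L$ is given its maximal domain, which consists of all
$\omega$ such that $L\omega$ is square integrable.

\begin{thm}[Gallay and Smets]\label{thm:main2}
Suppose that $W$ satisfies H1 and H2. For every $h > 0$, the operator
$L$ acting in $\dot L^2_{\sigma,\per,h}$ has spectrum
$\sigma(L) = i\R$.
\end{thm}

\begin{rem}\label{rem:H2}
We use only two consequences of H2: the function $J$ is nonincreasing,
and $|W'| \le C\Omega$. The second one plays no role in the exclusion of
unstable eigenvalues. We do not address the question, raised in
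\cite{GS1}, of whether H1 alone implies stability.
\end{rem}

\subsection{Previous results and origin of the method}\label{subsec13}

The study of waves on a vortex column goes back to Kelvin \cite{Ke}, and
we refer to \cite{Ga,GS1} for the history of the subject. Our main tool
comes from the theory of stratified shear flows. In his proof of Miles'
theorem \cite{Mi1}, Howard \cite{How} divided the eigenfunction by a
power $(U-c)^d$, where $U$ is the velocity profile and $c$ the complex
wave speed. Each exponent gives an integral identity. The values $d = 0$,
$1/2$ and $1$ lead respectively to Rayleigh's identity, to the
Richardson number criterion, and to the semicircle theorem. Howard and
Gupta \cite{HG} carried this method over to swirling flows.

Gallay and Smets write down Howard's identity for a general weight and
exploit these three exponents \cite[Section~3.3]{GS1}. To treat the
remaining cases they approximate the vortex by an analytic one, and
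connect the latter to a vortex covered by the criterion of \cite{HG}.
They then rule out, case by case, the ways in which an eigenvalue could
reach the imaginary axis during the deformation. This involves Frobenius
expansions, a maximum principle, and an approximation by Bessel
functions when the critical layer escapes to infinity. The sequel
\cite{GS2}, on perturbations of finite energy, relies on \cite{GS1} for
the absence of unstable eigenvalues.

Exponents other than $0$, $1/2$, $1$ occur naturally for {\em neutral}
modes. In that case $c$ is real, and $d(1-d)$ is the Richardson number
at the critical layer \cite{Mi1,Mi2}. Two uses of such exponents are
close to the present work. First, Hirota and Morrison
\cite[Criterion~3]{HM} showed, by excluding marginally unstable modes,
that a monotone stratified shear flow is stable if $U''$ and the
derivative of the Richardson number have appropriate signs. (They credit
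Banerjee \cite{Ba} with an earlier criterion for Richardson numbers that
do not exceed $1/4$.) Second, in \cite[Section~4.6]{GS1} the functions
$(c-\Omega)^d$ serve as upper solutions beyond the critical layer. The
signs checked there are the counterparts, for real $c$, of those we use
in Section~\ref{sec3}.

Thus neither the family of identities nor the relevance of a monotone
Richardson number is new. Our contribution is Lemma~\ref{lem:choice},
which provides an exponent that works on the whole half-line for a given
{\em nonreal} $c$. This removes the need to approach the imaginary
axis. The reductions in Section~\ref{sec2} are standard and follow
\cite{DR,GS1}. In Section~\ref{sec4} we divide the Fourier modes into
the same three groups as \cite[Section~5]{GS1}, but we treat large
vertical wave numbers by a direct energy estimate. No result from these
works is assumed. We need only textbook tools, chiefly Plancherel's
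theorem, Rellich's theorem and the Fredholm alternative.

\subsection{Organization of the paper}\label{subsec14}

Section~\ref{sec2} reduces Theorem~\ref{thm:main1} to a statement about
a scalar differential equation. That statement is proved in
Section~\ref{sec3}, which contains the new argument.
Theorem~\ref{thm:main2} is deduced in Section~\ref{sec4}. The appendix
supplies two elementary facts, on the Biot-Savart law and on the decay
of $W'$.

\section{Reduction of the spectral problem}\label{sec2}

In this section we fix $m \in \Z$, $k \neq 0$ and $s \in \C$ with
$a := |\Re(s)| > 0$. We set
\[
  \gamma(r) \,=\, s + im\Omega(r)\,, \qquad \hbox{so that} \quad
  |\gamma(r)| \,\ge\, a\,.
\]

\begin{prop}\label{prop:AB}
In the space $X_{m,k}$, the operator $A_m$ is bounded, $s - A_m$ is
invertible, and $B_{m,k}$ is compact. Consequently $s - L_{m,k}$ is
invertible as soon as it is injective.
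\end{prop}

\begin{proof}
By \eqref{eq:bounds}, the map $s - A_m$ is multiplication by a bounded
matrix with bounded inverse, namely
\begin{equation}\label{eq:Ainv}
  (s-A_m)^{-1}f \,=\, \frac{f}{\gamma} + \frac{r\Omega'}{\gamma^2}\,
  f_r\,e_\theta\,, \qquad
  |(s-A_m)^{-1}f| \,\le\, \Bigl(1+\frac2a\Bigr)\frac{|f|}{|\gamma|}\,.
\end{equation}
Since $\gamma' = im\Omega'$, we have
$\div((s-A_m)\omega) = \gamma\div\omega$, so both maps preserve
$X_{m,k}$. Next, $\div(B_{m,k}\omega) = ikW\div u = 0$, and
\eqref{eq:bounds} gives the pointwise bound
\begin{equation}\label{eq:Bbound}
  |B_{m,k}\omega| \,\le\, C(1+|k|)\,\Omega\,|u|\,.
\end{equation}
The map $\omega \mapsto u$ is bounded from $X_{m,k}$ into $H^1(\R^2)^3$
by Lemma~\ref{lem:BS}, and $\Omega$ vanishes at infinity. Hence
$B_{m,k}$ is compact by Rellich's theorem. The last assertion is the
Fredholm alternative.
\end{proof}

We next write the resolvent equation in terms of velocity and pressure.

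\begin{lem}\label{lem:vel}
Let $\omega, f \in X_{m,k}$ have velocities $u, g$, and assume that
$(s-L_{m,k})\omega = f$. Then there is a function $p$ such that
\begin{equation}\label{eq:vel}
\begin{split}
  \gamma u_r - 2\Omega u_\theta + p' \,&=\, g_r\,, \\
  \gamma u_\theta + Wu_r + \tfrac{im}{r}\,p \,&=\, g_\theta\,, \\
  \gamma u_z + ikp \,&=\, g_z\,.
\end{split}
\end{equation}
The field $\nabla p = (p',\frac{im}{r}p,ikp)$ is square integrable and
orthogonal to $X_{m,k}$.
\end{lem}

\begin{proof}
Let $N = (\gamma u_r - 2\Omega u_\theta,\, \gamma u_\theta + Wu_r,\,
\gamma u_z)$. From \eqref{eq:divcurl} and the relation
$im\Omega'u_z = r\Omega'(\omega_r + iku_\theta)$, we find
\begin{align*}
  (\curl N)_r \,&=\, \gamma\omega_r - ikWu_r \,=\, f_r\,, \\
  (\curl N)_\theta \,&=\, \gamma\omega_\theta - 2ik\Omega u_\theta
  - im\Omega'u_z \,=\, \gamma\omega_\theta - ikWu_\theta
  - r\Omega'\omega_r \,=\, f_\theta\,.
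\end{align*}
So the first two components of $\curl(g-N)$ vanish. If we define $p$ by
the last line of \eqref{eq:vel}, this says that $g - N = \nabla p$. As
$\gamma$ and $\gamma'$ are bounded, Lemma~\ref{lem:BS} shows that
$p\,e^{im\theta} \in H^1(\R^2)$, and that $\nabla p$ is therefore
orthogonal to $X_{m,k}$.
\end{proof}

To prove Theorem~\ref{thm:main1}, it remains to show that $u = 0$ if
$g = 0$ in Lemma~\ref{lem:vel}. We assume that $g = 0$ in the rest of
this section.

\subsection{The axisymmetric case}\label{subsec21}

For $m = 0$ we use the usual proof of Rayleigh's criterion. Here
$\gamma = s$ and $u_\theta = -Wu_r/s$. The field $(u_r,0,u_z)$ belongs
to $X_{0,k}$, and the real part of its scalar product with
\eqref{eq:vel} is
\[
  \Re(s)\int_0^\infty \Bigl\{\Bigl(1+\frac{\Phi}{|s|^2}\Bigr)|u_r|^2
  + |u_z|^2\Bigr\}\,r\dd r \,=\, 0\,.
\]
Since $\Phi > 0$, we get $u_r = u_z = 0$, hence $u = 0$.

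\subsection{The eigenvalue equation for $m \neq 0$}\label{subsec22}

For $m \neq 0$ we introduce the notation
\begin{equation}\label{eq:notation}
  \psi \,=\, ru_r\,, \quad~ S \,=\, \frac{1}{m^2+k^2r^2}\,, \quad~
  R \,=\, \frac{k^2}{m^2}\,J\,, \quad~ c \,=\, \frac{is}{m}\,, \quad~
  \zeta \,=\, \Omega - c\,.
\end{equation}
Thus $c \notin \R$ and $\gamma = im\zeta$. The condition $\div u = 0$
reads
\begin{equation}\label{eq:psidiv}
  \psi' + imu_\theta + ikru_z \,=\, 0\,.
\end{equation}
By the Cauchy-Schwarz inequality it implies
$S|\psi'|^2 \le |u_\theta|^2 + |u_z|^2$, so that
\begin{equation}\label{eq:finite}
  \int_0^\infty \Bigl(rS|\psi'|^2 + \frac{|\psi|^2}{r}\Bigr)\dd r
  \,<\, \infty\,.
\end{equation}
Solving \eqref{eq:psidiv} and the last two lines of \eqref{eq:vel} for
$p$, $u_\theta$, $u_z$, we obtain
\begin{equation}\label{eq:elim}
  p \,=\, -\gamma rS\psi' + imSW\psi\,, \qquad
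  u_\theta \,=\, imS\psi' - \frac{k^2rSW}{\gamma}\,\psi\,, \qquad
  u_z \,=\, -\frac{ikp}{\gamma}\,.
\end{equation}
In particular $u = 0$ if $\psi = 0$. As $u \in H^1_\loc(\Rp)^3$ is
continuous, \eqref{eq:vel} and \eqref{eq:psidiv} show that
$p,\psi \in \cC^1(\Rp)$. The formula for $p$ then gives
$\psi \in \cC^2(\Rp)$ and, because $W - r\Omega' = 2\Omega$,
\[
  p' \,=\, -\gamma(rS\psi')' + 2im\Omega S\psi' + im(SW)'\psi\,.
\]
We insert $p'$ and $u_\theta$ into the first line of \eqref{eq:vel}. The
terms $2im\Omega S\psi'$ cancel, and after dividing by $\gamma$ we
arrive at the equation of Howard and Gupta:
\begin{equation}\label{eq:main}
  -(rS\psi')' + \biggl\{\frac1r + \frac{(SW)'}{\zeta}
  - \frac{rS\Omega'^2R}{\zeta^2}\biggr\}\psi \,=\, 0\,, \qquad r > 0\,.
\end{equation}

\section{Howard's identity with an adapted exponent}\label{sec3}

By the results of Section~\ref{sec2}, Theorem~\ref{thm:main1} is a
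consequence of the following statement.

\begin{prop}\label{prop:main}
Let $m \neq 0$, $k \neq 0$ and $c \in \C\setminus\R$. If
$\psi \in \cC^2(\Rp)$ satisfies \eqref{eq:finite} and \eqref{eq:main},
then $\psi = 0$.
\end{prop}

Replacing $(\psi,c)$ by $(\bar\psi,\bar c)$ if necessary, we can assume
that $\Im(c) < 0$. Then $\zeta = \Omega - c$ lies in the upper
half-plane, and we write
\[
  \zeta(r) \,=\, |\zeta(r)|\,e^{i\vartheta(r)}\,, \qquad
  0 \,<\, \vartheta(r) \,<\, \pi\,.
\]
All powers of $\zeta$ are defined using this argument. As $r$ increases,
$\zeta(r)$ moves to the left along a horizontal line. Hence
{\em $\vartheta$ is increasing}, whereas {\em $R$ is decreasing} by H2.

\subsection{A one-parameter family of identities}\label{subsec31}

Given $d \in [0,\frac12]$, we set $\psi = qv$ with $q = \zeta^d$. We have
\[
  q\,(rS\psi')' \,=\, (rSq^2v')' + q\,(rSq')'\,v\,,
\]
and since $r\Omega' = W - 2\Omega$,
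\[
  q\,(rSq')' \,=\, d\,\bigl(S(W-2\Omega)\bigr)'\,\zeta^{2d-1}
  - d(1-d)\,rS\Omega'^2\,\zeta^{2d-2}\,.
\]
Multiplying \eqref{eq:main} by $q$, we thus find
\begin{equation}\label{eq:veq}
  (rS\zeta^{2d}v')' \,=\, \biggl\{\frac{\zeta^{2d}}{r} - G\,\zeta^{2d-1}
  - rS\Omega'^2\bigl(R - d(1-d)\bigr)\zeta^{2d-2}\biggr\}v\,,
\end{equation}
where
\[
  G \,=\, -(1-d)(SW)' - 2d\,(S\Omega)'\,.
\]
The functions $S$, $W$, $\Omega$ are positive with negative derivatives,
so $G > 0$ on $\Rp$. Now consider the flux
\[
  F \,=\, \Im\bigl(rS\zeta^{2d}\,v'\,\bar v\bigr)\,.
\]
From \eqref{eq:veq} and the relation $|\zeta|^{2d}|v|^2 = |\psi|^2$, we
obtain Howard's identity in differential form:
\begin{equation}\label{eq:Howard}
\begin{split}
  F' \,=\,~ &\sin(2d\vartheta)\,\Bigl(rS|\zeta^dv'|^2
  + \frac{|\psi|^2}{r}\Bigr)
  \,+\, \sin\bigl((1-2d)\vartheta\bigr)\,\frac{G}{|\zeta|}\,|\psi|^2 \\
  &+\, \bigl(R - d(1-d)\bigr)\sin\bigl(2(1-d)\vartheta\bigr)\,
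  \frac{rS\Omega'^2}{|\zeta|^2}\,|\psi|^2\,.
\end{split}
\end{equation}
The angles $2d\vartheta$ and $(1-2d)\vartheta$ lie in $[0,\pi)$ and are
not both zero. For every $d \in [0,\frac12]$, the first line on the
right of \eqref{eq:Howard} is therefore nonnegative, and it is positive
wherever $\psi \neq 0$.

\subsection{Choice of the exponent}\label{subsec32}

In the second line of \eqref{eq:Howard}, each of the first two factors
changes sign at most once, from positive to negative. We choose $d$ so
that they do so together.

\begin{lem}\label{lem:choice}
Let $R : \Rp \to [0,\infty)$ be nonincreasing and
$\vartheta : \Rp \to (0,\pi)$ be nondecreasing. Then there exists
$d \in [0,\frac12]$ such that
\begin{equation}\label{eq:sign}
  \bigl(R(r) - d(1-d)\bigr)\,\sin\bigl(2(1-d)\vartheta(r)\bigr)
  \,\ge\, 0 \qquad \hbox{for all } r > 0\,.
\end{equation}
\end{lem}

\begin{proof}
Since $0 < 2(1-d)\vartheta < 2\pi$, the set of all $d \in [0,\frac12]$
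for which \eqref{eq:sign} fails is the union of
\begin{align*}
  D_+ \,&=\, \bigl\{d \,\big|\, R(r) > d(1-d) \hbox{ and }
  2(1-d)\vartheta(r) > \pi \hbox{ for some } r > 0\bigr\}\,, \\
  D_- \,&=\, \bigl\{d \,\big|\, R(r) < d(1-d) \hbox{ and }
  2(1-d)\vartheta(r) < \pi \hbox{ for some } r > 0\bigr\}\,.
\end{align*}
Both sets are open in $[0,\frac12]$. They are disjoint, because a common
point would give radii $r_\pm$ with $R(r_+) > R(r_-)$ and
$\vartheta(r_+) > \vartheta(r_-)$, which forces both $r_+ < r_-$ and
$r_+ > r_-$. Neither set is the whole interval, since
$\frac12 \notin D_+$ and $0 \notin D_-$. As $[0,\frac12]$ is connected,
it is not covered by $D_+ \cup D_-$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main1}}\label{subsec33}

We take $d$ as in Lemma~\ref{lem:choice}. By \eqref{eq:Howard}, the flux
$F$ is nondecreasing, and $F' > 0$ wherever $\psi \neq 0$. On the other
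hand, $\zeta^dv' = \psi' - d\,\Omega'\psi/\zeta$. Since $S \le 1$,
$r|\Omega'| \le 2$ and $|\zeta| \ge |\Im(c)|$, it follows that
\[
  \frac{|F|}{r} \,\le\, S\,\Bigl|\psi' - \frac{d\,\Omega'}{\zeta}\,\psi
  \Bigr|\,|\psi| \,\le\, rS|\psi'|^2
  + \Bigl(1 + \frac{1}{|\Im(c)|}\Bigr)\frac{|\psi|^2}{r}\,.
\]
By \eqref{eq:finite}, the function $F/r$ is integrable on $\Rp$. If we
had $F(r_0) > 0$ for some $r_0$, monotonicity would make the integral
diverge at infinity. If we had $F(r_0) < 0$, it would diverge at the
origin. Hence $F \equiv 0$, and so $\psi \equiv 0$. This proves
Proposition~\ref{prop:main} and Theorem~\ref{thm:main1}. \qed

\begin{rem}\label{rem:exponent}
If $R \ge 1/4$ everywhere, one can take $d = 1/2$, which is the argument
of \cite{HG}. In general, if the sine in \eqref{eq:sign} changes sign at
some radius $r_0$, then $d(1-d) = R(r_0)$. This is the indicial equation
of critical layer theory. However, it is imposed at the point where
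$\vartheta = \pi/(2-2d)$, and not at the point where $\Omega = \Re(c)$,
which corresponds to $\vartheta = \pi/2$.
\end{rem}

\section{Uniform resolvent estimates}\label{sec4}

We now prove Theorem~\ref{thm:main2}. Let $k_0 = 2\pi/h$. By Fourier
expansion in $\theta$ and $z$, the space $\dot L^2_{\sigma,\per,h}$ is
the orthogonal sum of the spaces $X_{m,k}$ with $m \in \Z$ and
$k \in k_0\Z\setminus\{0\}$, and $L$ is the direct sum of the operators
$L_{m,k}$. So $s$ belongs to the resolvent set of $L$ if and only if all
the inverses $(s-L_{m,k})^{-1}$ exist and their norms are uniformly
bounded.

To handle large values of $|k|$ we use the weighted energy density
$|u_r|^2 + (2\Omega/W)|u_\theta|^2 + |u_z|^2$, which is classical for
axisymmetric perturbations. The weight is unbounded, so we regularize
it.

\begin{lem}\label{lem:energy}
In the situation of Lemma~\ref{lem:vel}, we have
\begin{equation}\label{eq:energy}
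  \|u\| \,\le\, C\bigl(|m|\,\|p\| + \|g\|\bigr)\,,
\end{equation}
where $C$ depends only on $W$ and on $a = |\Re(s)|$.
\end{lem}

\begin{proof}
Let $\eps = \min(1,a^2/4)$ and $\lambda = (2\Omega+\eps)/(W+\eps)$. Then
\[
  1 \,\le\, \lambda \,\le\, \frac{3}{\eps}\,, \qquad
  \frac{\lambda-1}{r} \,\le\, \frac{|\Omega'|}{\eps}\,, \qquad
  |\lambda W - 2\Omega| \,=\, \eps(\lambda-1) \,\le\,
  \sqrt{3\eps\lambda}\,.
\]
Set $\tilde u = (u_r,\lambda u_\theta,u_z)$ and
$E = \|(u_r,\lambda^{1/2}u_\theta,u_z)\| \ge \|u\|$. We take the scalar
product of \eqref{eq:vel} with $\tilde u$. Since $\nabla p$ is
orthogonal to $u$, the real part reads
\[
  \Re(s)E^2 + \Re\int_0^\infty \Bigl\{(\lambda W - 2\Omega)\,u_r
  + im\,\frac{\lambda-1}{r}\,p\Bigr\}\,\bar u_\theta\,r\dd r
  \,=\, \Re\,\langle g,\tilde u\rangle\,.
\]
Using the bounds above and the inequality
$2\lambda^{1/2}|u_r||u_\theta| \le |u_r|^2 + \lambda|u_\theta|^2$, we get
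\[
  aE^2 \,\le\, \eps^{1/2}E^2 + \eps^{-1}\|\Omega'\|_{L^\infty}
  |m|\,\|p\|\,E + (3/\eps)^{1/2}\|g\|\,E\,.
\]
As $\eps^{1/2} \le a/2$, this implies \eqref{eq:energy}.
\end{proof}

\begin{prop}\label{prop:unif}
If $\Re(s) \neq 0$, the norm of $(s-L_{m,k})^{-1}$ in $X_{m,k}$ is
bounded uniformly for $m \in \Z$ and $k \in k_0\Z\setminus\{0\}$.
\end{prop}

\begin{proof}
The inverses exist by Theorem~\ref{thm:main1}. Below, the constants $C$,
$M$, $K$ depend only on $s$, $k_0$ and $W$. Let
$(s-L_{m,k})\omega = f$, and let $u$, $g$, $p$ be as in
Lemma~\ref{lem:vel}. We have $\omega = (s-A_m)^{-1}(f + B_{m,k}\omega)$
and $|k| \ge k_0$, so \eqref{eq:Ainv} and \eqref{eq:Bbound} give
\begin{equation}\label{eq:omest}
  \|\omega\| \,\le\, C\|f\| + C\,\|\Omega/\gamma\|_{L^\infty}\,
  |k|\,\|u\|\,.
\end{equation}
Moreover $|k|\,\|u\| \le \|\omega\|$ and $|k|\,\|g\| \le \|f\|$ by
Lemma~\ref{lem:BS}.

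\smallskip\noindent{\bf Step 1.} Since
$|m\Omega/\gamma| = |1 - s/\gamma| \le 1 + |s|/a$, there exists $M$ such
that the last term in \eqref{eq:omest} is at most $\frac12\|\omega\|$
when $|m| > M$. In that case $\|\omega\| \le C\|f\|$.

\smallskip\noindent{\bf Step 2.} If $|m| \le M$, the last line of
\eqref{eq:vel} gives $|k|\,\|p\| \le (|s|+M)\|u\| + \|g\|$. Inserting
this into \eqref{eq:energy}, we find $K$ such that $\|u\| \le C\|g\|$
when $|k| > K$. Then $|k|\,\|u\| \le C\|f\|$. As
$|\Omega/\gamma| \le 1/a$, estimate \eqref{eq:omest} again yields
$\|\omega\| \le C\|f\|$.

\smallskip\noindent{\bf Step 3.} The remaining pairs, with $|m| \le M$
and $|k| \le K$, are finite in number.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main2}]
Proposition~\ref{prop:unif} shows that $\sigma(L) \subset i\R$. For the
converse, let $k = k_0$ and $s = -im\Omega(r_0)$, where $m \neq 0$ and
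$r_0 > 0$. The function $\gamma = s + im\Omega$ vanishes only at $r_0$,
so $s - A_m$ is injective in $X_{m,k}$. It is not surjective. Indeed, if
$\phi \in \cC_c^\infty(\Rp)$ and $\phi(r_0) = 1$, the field
$\bigl(\phi,0,i(r\phi)'/(kr)\bigr)$ belongs to $X_{m,k}$, and a preimage
would have radial component $\phi/\gamma$, which is not square
integrable near $r_0$. Since $s - A_m = (s-L_{m,k}) + B_{m,k}$ and
$B_{m,k}$ is compact, the Fredholm alternative shows that $s - L_{m,k}$
cannot be invertible. Thus $s \in \sigma(L)$. As $\Omega$ takes all
values in $(0,1)$, these points $s$ cover $i\R\setminus\{0\}$. The
spectrum being closed, we conclude that $\sigma(L) = i\R$.
\end{proof}

\section{Appendix}\label{sec5}

\subsection{The Biot-Savart law in a Fourier sector}\label{subsec51}

We identify $\omega \in L^2(\Rp,r\dd r)^3$ with the field
$(\omega_re_r + \omega_\theta e_\theta + \omega_ze_z)e^{im\theta}$ in
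$L^2(\R^2)^3$. Away from the origin, the operators \eqref{eq:divcurl}
are then the divergence and the curl associated with
$\nabla = (\partial_1,\partial_2,ik)$.

\begin{lem}\label{lem:BS}
Let $m \in \Z$ and $k \neq 0$. For each $\omega \in X_{m,k}$ there is a
unique $u \in X_{m,k}$ with $\curl u = \omega$. It satisfies
\[
  |k|\,\|u\| \,\le\, \|\omega\|\,, \qquad
  \|u\|_{H^1(\R^2)} \,\le\, C_k\|\omega\|\,.
\]
Moreover, $X_{m,k}$ is orthogonal to $\nabla P$ for every
$P \in H^1(\R^2)$.
\end{lem}

\begin{proof}
An element of $H^{-1}(\R^2)$ supported at the origin is zero, because
its Fourier transform is a polynomial that is square integrable against
$(1+\xi_1^2+\xi_2^2)^{-1}$. For square integrable fields, the relations
$\div\omega = 0$, $\div u = 0$ and $\curl u = \omega$ therefore hold in
$\R^2$ as soon as they hold for $r > 0$. This gives the last assertion.
It also allows us to solve for $u$ by Fourier transform. The unique
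solution is
\[
  \hat u \,=\, \frac{i\xi\times\hat\omega}{|\xi|^2}\,, \qquad
  \xi \,=\, (\xi_1,\xi_2,k)\,.
\]
This formula commutes with rotations about the vertical axis, so $u$
lies in the same sector as $\omega$. Both estimates follow from
$|\xi|\,|\hat u| \le |\hat\omega|$ and Plancherel's theorem.
\end{proof}

\subsection{A bound on the vorticity gradient}\label{subsec52}

We finally prove the last inequality in \eqref{eq:bounds}. It holds on
$[0,1]$ by continuity. For $r \ge 1$, let $w = W/(2\Omega) \in (0,1)$.
By \eqref{eq:OmW} and \eqref{eq:Jdef},
\[
  \frac{J}{r^2} \,=\, \frac{w}{(1-w)^2}\,, \qquad \hbox{hence} \qquad
  |w'| \,=\, \frac{(1-w)^3}{1+w}\,\Bigl|\Bigl(\frac{J}{r^2}\Bigr)'\Bigr|
  \,\le\, \frac{|J'|}{r^2} + \frac{2J}{r^3}\,.
\]
By H2 the right-hand side is bounded on $[1,\infty)$. Since
$|\Omega'| \le 2\Omega$ on that interval, we conclude that
$|W'| = 2|\Omega w' + \Omega'w| \le C\Omega$.

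\begin{thebibliography}{99}

\bibitem{Ba} A.~Banerjee, preprint arXiv:physics/0510114 (2005), as
cited in \cite{HM}.

\bibitem{DR} P.~G.~Drazin and W.~H.~Reid, {\em Hydrodynamic Stability},
Cambridge University Press, 1981.

\bibitem{Ga} Th.~Gallay, Stability of vortices in ideal fluids: the
legacy of Kelvin and Rayleigh, arXiv:1901.02815 (2019).

\bibitem{GS1} Th.~Gallay and D.~Smets, Spectral stability of inviscid
columnar vortices, {\em Anal. PDE} {\bf 13} (2020), 1777--1832. Section
numbers refer to arXiv:1805.05064.

\bibitem{GS2} Th.~Gallay and D.~Smets, On the linear stability of vortex
columns in the energy space, {\em J. Math. Fluid Mech.} {\bf 21} (2019);
arXiv:1811.07584.

\bibitem{HM} M.~Hirota and P.~J.~Morrison, Stability boundaries and
sufficient stability conditions for stably stratified, monotonic shear
flows, {\em Phys. Lett. A} {\bf 380} (2016); arXiv:1512.00963.

\bibitem{How} L.~N.~Howard, Note on a paper of John W.~Miles,
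{\em J. Fluid Mech.} {\bf 10} (1961), 509--512.

\bibitem{HG} L.~N.~Howard and A.~S.~Gupta, On the hydrodynamic and
hydromagnetic stability of swirling flows, {\em J. Fluid Mech.} {\bf 14}
(1962), 463--476.

\bibitem{Ke} Lord Kelvin, Vibrations of a columnar vortex,
{\em Phil. Mag.} {\bf 10} (1880), 155--168.

\bibitem{Mi1} J.~W.~Miles, On the stability of heterogeneous shear
flows, {\em J. Fluid Mech.} {\bf 10} (1961), 496--508.

\bibitem{Mi2} J.~W.~Miles, On the stability of heterogeneous shear
flows. Part~2, {\em J. Fluid Mech.} {\bf 16} (1963), 209--227.

\bibitem{Ra1} Lord Rayleigh, On the stability, or instability, of
certain fluid motions, {\em Proc. London Math. Soc.} {\bf 11} (1880),
57--70.

\bibitem{Ra2} Lord Rayleigh, On the dynamics of revolving fluids,
{\em Proc. Roy. Soc. London A} {\bf 93} (1917), 148--154.

\end{thebibliography}

\end{document}
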